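# Zero-th law in structural glasses: the solution at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-th law for coupled systems of harmonic oscillators aging under zero-temperature Monte Carlo dynamics. For sequential updates, the asymptotic solution was known only perturbatively in the coupling. We obtain it at every coupling, with proofs. If the two subsystems have different temperatures in isolation, any nonzero coupling splits their time scales. The colder one relaxes as a power of $s/t$ and the hotter one as a power of $\log s/\log t$. On the slower scale they share one effective temperature, which we compute. As the coupling grows, this temperature crosses that of the faster scale and then becomes negative. For any number of subsystems and any grouping of the updates, we give a necessary and sufficient condition for the kinetic temperatures to equalize, and we prove a general separation of time scales.

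## 1. INTRODUCTION

An aging glass does not obey the fluctuation-dissipation theorem (FDT). The violation is measured by the effective temperature

$$T_{\rm eff}(t,s)=\frac{\partial_sC(t,s)}{G(t,s)},\qquad t\ge s, \tag{1}$$

where $C$ is a correlation and $G$ the associated response [1]. One test of this notion is the zero-th law: what happens to the effective temperatures of two glasses placed in contact? Cugliandolo and Kurchan proposed, from mean-field models, that either the temperatures equalize or they end up acting on widely separated time scales [2].

Garriga and Ritort [3] and Garriga [4] examined this question for two copies of the oscillator model of Bonilla, Padilla and Ritort [5], coupled with strength $\epsilon$. With parallel updates they found equal temperatures. With sequential updates, which they regard as the realistic case, they found different temperatures and attributed this to a small thermal conductivity [6]. The sequential solution rests on an ansatz for $\epsilon\approx0$ and on an expansion of the two-time functions to order $\epsilon^2$. Ref. [3] reports that the ansatz gives no solution at general $\epsilon$.

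Related work treats linear systems attached to prescribed baths [7], oscillators with time scales separated by assumption [8], mode-dependent temperatures [9] and, recently, coupled spherical $p$-spin glasses [10]. To our knowledge the sequential problem at finite coupling has remained open.

Here we solve it for every admissible coupling and every nondegenerate initial condition (Theorems 3 and 4). The solution confirms the short-time, weak-coupling temperatures of [3,4], but it changes their interpretation. The limits $\epsilon\to0$ and $t\to\infty$ do not commute, and the zero-th law holds on the time scale on which both subsystems relax. We then treat arbitrary quadratic Hamiltonians and arbitrary groupings of the updates (Theorems 5 and 6). The idea of separating time scales is due to [2]. What is new is its proof in this model, the two time scales and their temperatures.

Section 2 recalls the model and Section 3 defines the coupled systems. Section 4 contains the results and their proofs, and Section 5 the conclusions.

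## 2. A SOLVABLE MODEL OF GLASS

The model of [5] has Hamiltonian $H=\frac K2\sum_{i=1}^Nx_i^2$. In each time step $1/N$, all the $x_i$ are shifted by $\Delta\xi_i/\sqrt N$, with independent standard Gaussian $\xi_i$. At zero temperature the move is accepted if $H$ does not increase.

For large $N$ the proposed energy change is Gaussian, with mean $\mu=K\Delta^2/2$ and variance $2\mu u$, where $u=2H/N$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put

$$\alpha=\sqrt{\frac{\mu}{2u}},\qquad \gamma=2\alpha\phi(\alpha),\qquad \theta=u\,\frac{\alpha\Phi(-\alpha)}{\phi(\alpha)},\qquad d=u-\theta. \tag{2}$$

We call $\gamma$ the *rate* and $\theta$ the *kinetic temperature*. We need the following features.

1. *Small energies.* By standard properties of the Mills ratio, $d>0$ and $\theta$ increases with $u$. As $u\to0$,

$$\log\gamma=-\frac{\mu}{4u}+O\Big(\log\frac1u\Big),\qquad \ell:=\frac{\partial\log\gamma}{\partial u}=\frac{\mu}{4u^2}(1+O(u)),\qquad d=\frac{2u^2}{\mu}(1+O(u)). \tag{3}$$

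2. *A threshold temperature.* Write $L=\log t$ and $T(t)=\mu/(4L)$. For fixed $0<\delta<1$ and large $t$, (3) gives

$$u\le(1-\delta)T\ \Rightarrow\ \gamma\le t^{-1-\delta/2},\qquad (1+\delta)T\le u=O(T)\ \Rightarrow\ \gamma d\ge t^{-1+\delta/2}. \tag{4}$$

3. *Aging.* An isolated system has $\gamma\sim1/t$ and $T_{\rm eff}(t,s)\sim\theta(s)\sim T(s)$. Its correlation decays as $s/t$, up to logarithms [5,11].

Throughout, $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ stays between positive constants. Constants may depend on the model and on the initial condition.

## 3. COUPLED SYSTEMS OF OSCILLATORS

Take $n$ species $x_1,\dots,x_n\in\mathbb R^N$ and a symmetric positive definite matrix $A$, with

$$H=\tfrac12\sum_{a,b}A_{ab}\,x_a\cdot x_b .$$

Divide the species into groups $B$. In each time step $1/N$ the groups make one trial each, in turn. A trial of $B$ shifts every $x_a$ with $a\in B$ by $\Delta_a\xi_a/\sqrt N$, and is accepted if $H$ does not increase.

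The system of [3,4] has $n=2$, $A_{aa}=K_a$ and $A_{12}=-\epsilon$. Its two dynamics are:

1. *Sequential dynamics:* the groups are $\{1\}$ and $\{2\}$.
2. *Parallel dynamics:* there is a single group $\{1,2\}$.

Write $\langle y,y'\rangle=y\cdot y'/N$ and $p_a=\sum_bA_{ab}x_b$. We study the following quantities.

- *Correlations:* $C_{ab}(t,s)=\langle x_a(t),x_b(s)\rangle$, $S(t)=C(t,t)$, and $U=ASA$, so that $U_{ab}=\langle p_a,p_b\rangle$. The energy per site is $E=\frac12{\rm tr}(AS)$.
- *Responses:* $G_{ab}(t,s)$ is the linear response, after $N\to\infty$, of the magnetization of species $a$ to a uniform field on species $b$.
- *Effective temperatures:* $T^a_{\rm eff}=\partial_sC_{aa}/G_{aa}$.

For each group define

$$\mu_B=\frac12\sum_{a\in B}\Delta_a^2A_{aa},\qquad u_B=\frac1{2\mu_B}\sum_{a\in B}\Delta_a^2U_{aa},\qquad T_B(t)=\frac{\mu_B}{4\log t}.$$

Define $\alpha_B,\gamma_B,\theta_B,d_B,\ell_B$ by (2) and (3). These quantities, and $T^a_{\rm eff}$, do not change when a species and its step $\Delta_a$ are rescaled together. Let $F$ and $\Theta$ be diagonal, with $F_{aa}=\Delta_a^2\gamma_B/(2\mu_B)$ and $\Theta_{aa}=\theta_B$ for $a\in B$.

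For two species the following equations are those of [3]. Rigorous limits of this kind are known for the Metropolis algorithm [12]. We include a derivation for general groups.

**Proposition 1.** *Suppose that, as $N\to\infty$, $S(0)$ tends to a positive definite matrix and the initial magnetizations tend to zero. Then $S$ and $C$ converge in probability on bounded time intervals, and in the limit*

$$S'=-FAS-SAF+2F\Theta,\qquad C(t,s)=P(t,s)S(s),\qquad G(t,s)=P(t,s)F(s), \tag{5}$$

*where $\partial_tP=-FAP$ and $P(s,s)=1$.*

*Proof.* A trial of $B$ changes $H$ by $X+\mu_B+O(N^{-1/2})$, with the error measured in mean square. Here $X=N^{-1/2}\sum_{a\in B}\Delta_a\,\xi_a\cdot p_a$ is a centered Gaussian of variance $2\mu_Bu_B$. The acceptance event therefore differs from $\{X\le-\mu_B\}$ with probability $o(1)$.

Fix $a\in B$ and a vector $y$ with $\langle y,y\rangle$ bounded. The proposed change of $N\langle x_a,y\rangle$ is Gaussian, and its covariance with $X$ is $\Delta_a^2\langle p_a,y\rangle$. By Gaussian regression, its mean accepted change is $-F_{aa}\langle p_a,y\rangle+o(1)$. For $a,b\in B$, the term quadratic in the step adds $\delta_{ab}\Delta_a^2\Phi(-\alpha_B)+o(1)=2(F\Theta)_{ab}+o(1)$ to the mean change of $NS_{ab}$. Taking $y=x_b(t)$ and $y=x_b(s)$ gives the drifts of $S$ and $C$.

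The solution of (5) stays positive definite, because $S(t)\ge P(t,0)S(0)P(t,0)^{\sf T}$. Stop the process when it leaves a small neighborhood of this solution, inside which the coefficients are smooth. Each increment is $O(1/N)$ in mean square, so the martingale parts are $O(N^{-1/2})$ by Doob's inequality. Gronwall's lemma then gives convergence.

A field $h$ replaces $p_a$ by $p_a-h_a$. Taking $y=(1,\dots,1)$ gives $m'=-F(Am-h)$ for the magnetizations. Since $m=O(h)$, the field changes $F$ only at second order. This gives $G$. ∎

Thus each group behaves as a Langevin system with mobilities $F_{aa}$ and noise temperature $\theta_B$. From (5),

$$E'=-\sum_B\gamma_Bd_B<0,\qquad \partial_sC(t,s)=P(t,s)\,[(2\Theta-SA)F](s). \tag{6}$$

All the results below concern (5), with an arbitrary positive definite $S(0)$.

## 4. RESULTS

### 4.1. Bounds valid for every dynamics

Let $\mu_*=\min_B\mu_B$ and $T_*=\mu_*/(4L)$.

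**Lemma 2.** *Fix $0<\delta<1$.*

*(a) For large $t$, $S\ge(1-\delta)T_*A^{-1}$ and $E=O(1/L)$. Hence $E$, the eigenvalues of $S$, and all the $u_B$ and $\theta_B$ are $\asymp1/L$.*

*(b) $\int_1^t\sum_B\gamma_B\asymp L$, and $\int_1^\infty\gamma_B=\infty$ for every $B$.*

*(c) For large $t$, the interval $[t,2t]$ contains a time at which $u_B\le(1+\delta)T_B$ for all $B$.*

*Proof.* (a) Put $\vartheta(t)=(1-\delta/2)T_*(t+t_0)$ and $D=S-\vartheta A^{-1}$. Take $t_0$ large, so that $D(0)>0$. Then

$$D'=-FAD-DAF+\big[2F(\Theta-\vartheta)-\vartheta'A^{-1}\big].$$

If $\theta_B<\vartheta$, then $u_B\le(1-\delta/4)T_B(t+t_0)$, so $\gamma_B\le(t+t_0)^{-1-\delta/8}$ by (4). On the other hand, $-\vartheta'\asymp(t+t_0)^{-1}\log^{-2}(t+t_0)$. For large $t_0$ the bracket is therefore a positive matrix at all times. Variation of constants gives $D\ge0$, which proves the lower bound.

Since $\max_Bu_B\asymp E$, (3) and (6) give $E'\le-\exp(-\Lambda/E)$ for some constant $\Lambda$. Hence $(\exp(\Lambda/E))'\ge\Lambda/E(0)^2$, and $E=O(1/L)$.

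(b) By (a), $d_B\asymp E^2$, so $(1/E)'\asymp\sum_B\gamma_B$. This gives the first claim. For $a\in B$, (5) gives $|S_{aa}'|=O(\gamma_BS_{aa})$. Since $S_{aa}\to0$, the integral of $\gamma_B$ diverges.

(c) Otherwise (4) and (6) would make $E$ drop by at least a constant times $t^{\delta/2}$ on $[t,2t]$. ∎

### 4.2. Sequential case

Here $\mu_a=K_a\Delta_a^2/2$ and $T_a=\mu_a/(4L)$. Assume $\mu_1>\mu_2$; the case of equality is covered by Theorem 5. The dimensionless coupling is

$$c=\frac{\epsilon^2}{K_1K_2}\in(0,1).$$

Define

$$k=\frac{\mu_1+(1-2c)\mu_2}{(1-c)\mu_2},\qquad \kappa=\frac{\mu_1-c\mu_2}{2c(\mu_1-\mu_2)},\qquad \tilde T=\frac{(1-2c)T_1+cT_2}{1-c}. \tag{7}$$

Rescale the species so that $A_{11}=A_{22}=1$ and $A_{12}=-\eta$, where $\eta^2=c$. Then $F={\rm diag}(\gamma_1,\gamma_2)$ and $u_a=U_{aa}$. The bare energies per oscillator are $E_a=S_{aa}/2$.

**Theorem 3.** *For every $c\in(0,1)$ and every initial condition, as $t\to\infty$,*

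$$\theta_a\sim u_a\sim T_a,\qquad \gamma_2\sim\frac kt,\qquad (1-c)\gamma_1\sim\frac{\kappa}{t\log t},$$

$$E_1\sim\frac{T_1-cT_2}{2(1-c)^2},\qquad E_2\sim\frac{T_2}2+cE_1,\qquad S_{12}\sim2\eta E_1 .$$

*Proof.* Put $r=\mu_2/\mu_1\in(0,1)$ and $\beta=1-2c\in(-1,1)$. Define $q$ by $U_{12}=-\eta(u_2+q)$. Since $x_1=(p_1+\eta p_2)/(1-c)$,

$$\langle x_1,p_2\rangle=-\frac{\eta q}{1-c},\qquad \langle x_1,p_1\rangle=\frac{u_1-cu_2-cq}{1-c},\qquad S_{11}=\frac{u_1-cu_2-2cq}{(1-c)^2}. \tag{8}$$

Let $\rho=\gamma_1/\gamma_2$. A dot denotes the derivative with respect to the clock $\tau=\int^t\gamma_2$, which tends to infinity by Lemma 2(b). The equation $U'=-AFU-UFA+2AF\Theta A$ becomes exactly

$$\begin{aligned}
\dot u_1&=-2\rho d_1-2c(q+d_2),\\
\dot u_2&=-2d_2+2c\rho\,(u_1-u_2-q-d_1),\\
\dot q&=-q+\rho\,[\beta(u_1-u_2-q)-2(1-c)d_1].
\end{aligned} \tag{9}$$

We measure the distance from the claimed regime by

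$$\chi=\Big|\frac{ru_1}{u_2}-1\Big|+\frac{|q|}{u_2}+u_2 .$$

*Step 1: $\liminf\chi=0$.* Fix a small $\delta$, and take a late time $t_0$ given by Lemma 2(c). Let $t_1\ge t_0$ be the first time at which $u_1\ge(1-\delta)T_1$. It is finite, since otherwise (4) would make $\gamma_1$ integrable. At this time $u_1\le(1+\delta)T_1$.

On $[t_0,t_1)$ we have $\gamma_1\le t^{-1-\delta/2}$, so $u_2'\le-2\gamma_2d_2+O(t^{-1-\delta/2})$. By (4), this is smaller than $(1+\delta)T_2'$ whenever $u_2=(1+\delta)T_2$. Hence $u_2\le(1+\delta)T_2$ up to $t_1$.

By Lemma 2(a), the matrix $U-(1-\delta)T_2A$ is nonnegative. At $t_1$ its $(2,2)$ entry is at most $2\delta T_2$, and its $(1,1)$ entry is $O(T_2)$. Its off-diagonal entry is therefore $O(\sqrt\delta\,T_2)$. This gives $\chi(t_1)=O(\sqrt\delta)+o(1)$ as $t_0\to\infty$.

*Step 2: reduced equations.* Set

$$Z=\frac{c(\mu_1-\mu_2)}{2u_2}\,\rho,\qquad Y=\frac{c\mu_2}{2u_2^2}\,q .$$

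When $\chi$ is small, (3) gives $\ell_1=r\ell_2(1+O(\chi))$ and $2\ell_ad_a=1+O(\chi)$. Also $\rho=O(\chi Z)$ and $u_2Y=O(\chi)$. Write $\mathcal R$ for any term of size $O(\chi(1+Z+|Y|))$. Then (9) yields

$$\ell_1\dot u_1=-r(Y+c)+\mathcal R,\qquad \ell_2\dot u_2=Z-1+\mathcal R,\qquad \dot u_2/u_2=O(u_2(1+Z)). \tag{10}$$

Since $\dot\rho/\rho=\ell_1\dot u_1-\ell_2\dot u_2$, we obtain

$$\dot Z/Z=1-rc-rY-Z+\mathcal R,\qquad \dot Y=-Y+\beta Z+\mathcal R .$$

Without $\mathcal R$, this system has the fixed point

$$Z_*=\frac{1-rc}{1+r\beta}>0,\qquad Y_*=\beta Z_* .$$

*Step 3: convergence.* We use a Lyapunov function of a type familiar from Lotka–Volterra systems:

$$V=|\log(Z/Z_*)|+|Y-Y_*|,\qquad W=|Z-Z_*|+|Y-Y_*| .$$

At almost every time at which $\chi$ is small,

$$\dot V\le-(1-|\beta|)\,|Z-Z_*|-(1-r)\,|Y-Y_*|+O(\chi(1+W)). \tag{11}$$

Now $W$ is bounded away from zero whenever $V$ is. So there is $\chi_0>0$ such that $\dot V<0$ whenever $\chi\le\chi_0$ and $V\ge1$.

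By (3) and Lemma 2(a),

$$\log Z=\frac{\mu_2}{4u_2}\Big(1-\frac{u_2}{ru_1}\Big)+O(\log L).$$

Together with $u_1\asymp u_2\asymp E$, this gives a constant $\Lambda$ such that, as $t\to\infty$,

$$\chi\le\Lambda EV+o(1),\qquad EV\le\Lambda\chi+o(1). \tag{12}$$

By Step 1 and (12), there are arbitrarily late times $t_1$ at which $E(t_1)V_1$ is arbitrarily small, where $V_1=V(t_1)+2$. Since $E$ decreases, (12) then gives $\chi\le\chi_0$ at every later time at which $V\le V_1$. Hence $V$ never reaches $V_1$.

Thus $V$ is bounded, and (12) gives $\chi\to0$. Because $\tau\to\infty$, (11) now gives $V\to0$.

*Step 4: physical time.* By (10),

$$(1/\gamma_2)'=-\ell_2\dot u_2\longrightarrow1-Z_*=1/k .$$

So $\gamma_2\sim k/t$, and (3) gives $u_2\sim T_2$. Since $\chi\to0$, also $u_1\sim T_1$. The formula for $\gamma_1=\rho\gamma_2$ follows from $Z\to Z_*$ and $kZ_*\mu_2=(\mu_1-c\mu_2)/(1-c)$. The energies follow from (8) and $x_2=\eta x_1+p_2$. We have also obtained

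$$\rho\asymp1/L,\qquad \dot\rho/\rho\to0,\qquad q=\rho\,[\beta(T_1-T_2)+o(1/L)]. \tag{13}$$

∎

We now turn to the two-time functions. In the next theorem, one-time quantities are evaluated at $s$. All error terms refer to $s\to\infty$ and are uniform in $t\ge s$.

**Theorem 4.** *There are functions*

$$R_1(t,s)=\Big(\frac{\log s}{\log t}\Big)^{\kappa+o(1)},\qquad R_2(t,s)=\Big(\frac st\Big)^{k+o(1)}$$

*such that*

$$\begin{aligned}
C_{11}&\sim2E_1R_1, & C_{22}&\sim2cE_1R_1+T_2R_2,\\
G_{11}&\sim\gamma_1R_1, & G_{22}&\sim c\gamma_1R_1+\gamma_2R_2 .
\end{aligned}$$

*Up to errors $o(1/\log s)$,*

$$T^1_{\rm eff}=\tilde T,\qquad T^2_{\rm eff}=\frac{c\gamma_1R_1\,\tilde T+\gamma_2R_2\,T_2}{c\gamma_1R_1+\gamma_2R_2}. \tag{14}$$

*To the same accuracy, for any fixed $\delta>0$:*

- *if $t/s\le(\log s)^{1/k-\delta}$, then $T^2_{\rm eff}=T_2$;*
- *if $t/s\ge(\log s)^{1/k+\delta}$, then all four ratios $\partial_sC_{ab}/G_{ab}$ equal $\tilde T$.*

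*Proof.* Let $v'=-FAv$, and put $w=v_2-\eta v_1=(Av)_2$. Then

$$\dot v_1=\rho\,[\eta w-(1-c)v_1],\qquad \dot w=-(1+c\rho)w+\eta(1-c)\rho v_1 .$$

The moving lines $w=\lambda v_1$ and $v_1=\nu w$ are carried by this flow provided that

$$\dot\lambda=-\lambda+\rho\,[\eta(1-c)+\beta\lambda-\eta\lambda^2],\qquad \dot\nu=\nu+\rho\,[\eta-\beta\nu-\eta(1-c)\nu^2].$$

Since $\rho\to0$, at late times the interval $[-1,1]$ is forward invariant for $\lambda$ and backward invariant for $\nu$. Each equation therefore has a solution that stays in this interval; for $\nu$, take a limit of backward solutions. The first equation gives $\lambda\to0$. The second gives

$$\nu(\tau)=-\int_\tau^\infty e^{-(\tau'-\tau)}\rho(\tau')\,[\eta+O(\nu(\tau'))]\,d\tau' .$$

Hence $\nu\to0$, and then $\nu\sim-\eta\rho$ by (13).

Between $s$ and $t$, the flow multiplies $v_1$ on the first line by $R_1$, and $w$ on the second line by $R_2$, where

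$$R_1=\exp\Big(-\int_s^t(1-c-\eta\lambda)\gamma_1\Big),\qquad R_2=\exp\Big(-\int_s^t\big[\gamma_2+(c-\eta(1-c)\nu)\gamma_1\big]\Big).$$

Theorem 3 gives the stated forms of $R_1$ and $R_2$, and also $R_2/R_1=(s/t)^{k+o(1)}\le1$. Decomposing a vector along the two lines gives the exact formula

$$P(t,s)v=R_1\,\pi_1\binom{1}{\eta+\lambda(t)}+R_2\,\pi_2\binom{\nu(t)}{1+\eta\nu(t)}, \tag{15}$$

where

$$\pi_1=\frac{v_1-\nu w}{1-\lambda\nu},\qquad \pi_2=\frac{w-\lambda v_1}{1-\lambda\nu}$$

are evaluated at $s$.

Let $e_a$ be the unit vectors and put $\psi_a=(2\Theta-SA)e_a$. By (5) and (6), column $a$ of $G$, $\partial_sC$ and $C$ is $\gamma_aPe_a$, $\gamma_aP\psi_a$ and $PSe_a$ respectively. Equations (8) and (13) give the following leading terms, where now $L=\log s$.

| $v$ | $\pi_1$ | $\pi_2$ |
|---|---|---|
| $e_1$ | $1$ | $O(1)$ |
| $e_2$ | $\eta\rho$ | $1$ |
| $\psi_1$ | $\tilde T+o(1/L)$ | $O(1/L)$ |
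| $\psi_2$ | $\eta\rho\,(\tilde T+o(1/L))$ | $T_2$ |
| $Se_1$ | $2E_1$ | $o(1/L)$ |
| $Se_2$ | $2\eta E_1$ | $T_2$ |

The two entries containing $\tilde T$ arise differently. For $\psi_1$ we have $v_1=2\theta_1-\langle x_1,p_1\rangle$ and $w=O(1/L)$. The leading term of $\pi_1$ is thus

$$2T_1-\frac{T_1-cT_2}{1-c}=\tilde T .$$

For $\psi_2$ we have $v_1=\eta q/(1-c)$ and $w=2\theta_2-u_2$. The leading term of $\pi_1$ is thus

$$\eta\rho\Big[\frac{\beta(T_1-T_2)}{1-c}+T_2\Big]=\eta\rho\,\tilde T .$$

Substituting the table into (15) gives the formulas for $C$, $G$ and $T_{\rm eff}$. In the first time window, $\rho R_1/R_2\to0$, which gives $T_2$. In the second, $R_2=o(\rho R_1)$, so the second term of (15) is negligible in every entry of $G$ and $\partial_sC$. All four ratios then reduce to $\tilde T$. ∎

These theorems have several physical consequences.

*The zero-th law holds scale by scale.* At fixed $t/s$, subsystem 1 is frozen: its normalized correlation tends to one and its integrated response tends to zero. Only subsystem 2 relaxes, at temperature $T_2$. At fixed $\log t/\log s>1$, both relax, and they do so at the common temperature $\tilde T$. The ratio (1) for the whole system is a weighted average of the two ratios in (14), so it also equals $T_2$ on the first scale and $\tilde T$ on the second.

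*The coupling can reverse the order of the temperatures.* From (7),

$$\tilde T-T_2=\frac{1-2c}{1-c}\,(T_1-T_2).$$

For small $c$ we recover the result $T^1_{\rm eff}\approx T_1$ of [3,4]. At $\epsilon^2=K_1K_2/2$, the temperatures $T^1_{\rm eff}$ and $T^2_{\rm eff}$ agree asymptotically for all $t\ge s$, whatever the values of $\mu_1$ and $\mu_2$. At stronger coupling the slow scale is the colder one. For

$$c>\frac{\mu_1}{2\mu_1-\mu_2}$$

its effective temperature is negative. Negative ratios are also known in models of activated aging [13]. Here the sign change occurs at $\kappa=1$, where the decay of $R_1$ balances that of the amplitude $E_1$.

*The energy transfer is not negligible.* By (6), the fraction of the dissipation due to moves of subsystem 1 is $O(1/\log t)$. Asymptotically, all the energy leaves through the moves of subsystem 2. This is why $k\to1+\mu_1/\mu_2$ as $c\to0$, instead of the uncoupled value $1$.

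*The weak-coupling limit is singular.* The value of $E_1$ in Theorem 3 is that of [3,4] multiplied by $(1-cr)/(1-c)$, so the two agree at zeroth order in $\epsilon$. The time scales do not agree at any $\epsilon\ne0$. The asymptotic form of $\gamma_1$ falls below $1/t$ only when $\log t$ is of order $1/c$. This suggests a very late crossover at weak coupling, although we have not proved an estimate of the crossover time.

### 4.3. Parallel and mixed dynamics

We return to arbitrary $n$, $A$ and groups. In the proofs we choose units with $\Delta_a=1$. Write ${\rm tr}_B$ for the sum of the diagonal entries in $B$, so that ${\rm tr}_BA=2\mu_B$ and ${\rm tr}_BU=2\mu_Bu_B$.

**Theorem 5.** *(a) For any two groups,*

$$\liminf_{t\to\infty}\frac{\theta_B}{\theta_{B'}}\le\frac{\mu_B}{\mu_{B'}}\le\limsup_{t\to\infty}\frac{\theta_B}{\theta_{B'}} .$$

*(b) If all the $\mu_B$ are equal, then $S/T_*\to A^{-1}$, and $\theta_B\sim T^a_{\rm eff}(t,t)\sim T_*$ for all $B$ and $a$.*

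*Thus all the kinetic temperatures equalize if and only if all the $\mu_B$ are equal, whatever the couplings.*

*Proof.* (a) Suppose that $u_B/u_{B'}\le(1-\delta)\mu_B/\mu_{B'}$ for all large $t$. By (3) and Lemma 2(a), $\gamma_B\le t^{-\omega}\gamma_{B'}$ for some $\omega>0$. Since $\int_1^t\gamma_{B'}=O(L)$, the rate $\gamma_B$ is integrable, contrary to Lemma 2(b). As $\theta\sim u$, this proves the second inequality. Exchanging $B$ and $B'$ proves the first.

(b) By Lemma 2(a), $D=S-(1-\delta)T_*A^{-1}$ is nonnegative for large $t$. By Lemma 2(c), at some $t'\in[t/2,t]$,

$${\rm tr}(ADA)=\sum_B2\mu_B\,[u_B-(1-\delta)T_*]=O(\delta/L).$$

Hence $E(t)\le E(t')\le nT_*(t)/2+O(\delta/L)$. This gives ${\rm tr}(AD(t))=O(\delta/L)$, and so $\|D(t)\|=O(\delta/L)$. Let $\delta\to0$, and use $T^a_{\rm eff}(t,t)=2\theta_B-(SA)_{aa}$. ∎

Parallel dynamics has a single group, with $\mu=(K_1\Delta_1^2+K_2\Delta_2^2)/2$. Part (b) then proves the asymptotic energies found in [3]. It also shows that parallel updating is not necessary for equalization.

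The last theorem describes what happens when the $\mu_B$ differ. Divide time into the intervals $I_j=[2^j,2^{j+1}]$, and define the *activity*

$$g_B(j)=\int_{I_j}\gamma_B .$$

By (5), the activity bounds, up to a constant, the integrated response to a field applied to $B$ during $I_j$. For an isolated system it tends to $\log2$. Call $B$ and $B'$ *coupled* if $A_{ab}\ne0$ for some $a\in B$ and $b\in B'$.

**Theorem 6.** *For every $\zeta>0$ there is a constant $\Lambda$ with the following property. For large $M$, all but at most $\zeta M$ of the integers $j\in[M,2M)$ satisfy (a) and (b).*

*(a) For every group $B$, every $a\in B$, every $b$ and every $t$,*

$$\int_{I_j\cap[0,t]}\big|\partial_sC_{ba}(t,s)-T_B(s)\,G_{ba}(t,s)\big|\,ds\le\Lambda j^{-3/2}.$$

*(b) If $B$ and $B'$ are coupled and $\mu_B>\mu_{B'}$, then $\min\{g_B(j),g_{B'}(j)\}\le\Lambda/j$. If moreover $\mu_{B'}=\mu_*$, then $g_B(j)\le\Lambda/j$.*

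Correlations are of order $1/j$ on $I_j$. So (a) says that each group obeys FDT at temperature $T_B$ on the scale $t/s$. Part (b) says that, of two coupled groups with different $T_B$, one is frozen on that scale. Theorem 3 shows that the order $1/j$ in (b) cannot be improved.

*Proof.* Put $|v|_A^2=v^{\sf T}Av$ and

$$J_B=\sum_{a\in B}|SAe_a-u_Be_a|_A^2={\rm tr}_B(ASASA)-2\mu_Bu_B^2 .$$

From (5) we obtain the identity

$$\frac12\,\frac{d}{dt}{\rm tr}\big[(AS)^2\big]=-\sum_B\frac{\gamma_BJ_B}{\mu_B}-2\sum_B\gamma_Bu_Bd_B .$$

Hence $\int_t^\infty\sum_B\gamma_BJ_B=O(L^{-2})$. Combine this with Lemma 2(b) and Markov's inequality. All but $\zeta M$ of the indices $j\in[M,2M)$ then satisfy

$$\sum_Bg_B(j)=O(1),\qquad \int_{I_j}\sum_B\gamma_BJ_B=O(j^{-3}), \tag{16}$$

with constants depending on $\zeta$. Fix such a $j$.

By (5), $\|S'\|=O\big(\sum_B\gamma_B(\sqrt{J_B}+d_B)\big)$. The Cauchy–Schwarz inequality and (16) give

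$$\int_{I_j}\sum_B\gamma_B\big(\sqrt{J_B}+d_B\big)=O(j^{-3/2}). \tag{17}$$

So $S$ and the $u_B$ vary by $O(j^{-3/2})$ on $I_j$. By (3), at every time in $I_j$,

$$\log g_B(j)=L-\frac{\mu_B}{4u_B}+O(\sqrt j).$$

It follows that

$$u_B\le T_B+O(j^{-3/2}),\qquad\text{and}\qquad |u_B-T_B|=O(j^{-3/2})\ \text{ if }g_B(j)\ge1/j. \tag{18}$$

(a) By (6), column $a$ of $\partial_sC-T_BG$ is

$$F_{aa}\,P(t,s)\big[(u_Be_a-SAe_a)+(u_B-T_B-2d_B)e_a\big].$$

The propagator is a contraction for $|\cdot|_A$, because $(|v|_A^2)'=-2v^{\sf T}AFAv\le0$. By (17), it remains to bound $\int_{I_j}\gamma_B|u_B-T_B|$. If $g_B(j)\ge1/j$, this is $O(j^{-3/2})$ by (18). Otherwise it is $O(j^{-2})$ by Lemma 2(a).

(b) Choose $a\in B$ and $b\in B'$ with $A_{ab}\ne0$. Suppose that $g_B(j)>\Lambda/j$, with $\Lambda\ge1$. By (16), $J_B=O(\Lambda^{-1}j^{-2})$ at some time in $I_j$. By Cauchy–Schwarz,

$$|U_{ab}-u_BA_{ab}|=|e_b^{\sf T}A(SAe_a-u_Be_a)|\le\sqrt{A_{bb}J_B}.$$

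Using (17) and (18), we find that throughout $I_j$

$$\frac{U_{ab}}{A_{ab}}=T_B+O(\Lambda^{-1/2}j^{-1})+O(j^{-3/2}), \tag{19}$$

with constants independent of $\Lambda$. If also $g_{B'}(j)>\Lambda/j$, then (19) holds with $T_{B'}$ in place of $T_B$. For large $\Lambda$ this is impossible, since $T_B-T_{B'}\asymp1/j$.

Finally, let $\mu_{B'}=\mu_*$. The matrix $U-(1-\delta)T_*A$ is nonnegative by Lemma 2(a). By (18), its diagonal entries in $B'$ are $O(\delta/j)$. Hence $U_{ab}/A_{ab}=T_*+O(\sqrt\delta/j)$. For small $\delta$ and large $\Lambda$, this again contradicts (19). ∎

## 5. CONCLUSIONS

We have determined the long-time behavior of two sequentially updated oscillator systems at every coupling. When $\mu_1>\mu_2$, their kinetic temperatures keep their uncoupled asymptotic values, but their relaxation does not. The hotter system slows from the scale $t/s$ to the scale $\log t/\log s$, and its energy is dissipated by the colder one. On the slow scale both have the effective temperature $\tilde T$.

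The two temperatures found in [3,4] therefore belong to different time scales, as the scenario of [2] anticipates. The slow temperature depends on the coupling, however. It can equal the fast temperature, lie below it, or be negative.

For general quadratic systems, the kinetic temperatures equalize exactly when all groups have the same mean cost $\mu_B$ per trial move. Coupled groups with different costs do not relax together on the scale $t/s$, except during a vanishing fraction of logarithmic time.

Our results concern quadratic energies at zero bath temperature, with $N\to\infty$ taken first. For general groups with unequal costs, we have shown that $\mu_B/\mu_{B'}$ is the only possible limit of $\theta_B/\theta_{B'}$, but not that the limit exists. Settling this, and removing the exceptional intervals in Theorem 6, are open problems.
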